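\documentclass[twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tO}{\widetilde O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\hx}{\hat x}

\begin{document}

\title{Hamiltonian Learning and Certification at Long Times Without Quantum Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analog quantum simulator is most valuable at long times, when small errors in its Hamiltonian matter most. If its evolution cannot be interrupted by control pulses, its couplings can in general be learned only at the standard quantum limit, and certifying its dynamics up to time $\tau$ by that route takes total evolution time of order $\tau^2$. We show that echo experiments with a trusted simulator reduce this cost to order $\tau$. For every Hamiltonian that depends linearly on $d$ parameters, on any number of qubits, we learn the evolution operator at all times up to $\tau$, within operator norm error $\epsilon$, in total time $\tO(d^2\tau/\epsilon^2+d^3\tau)$. We prove that $\Omega(d^2\tau/\epsilon^2)$ is necessary. The same algorithm finds every energy level at the Heisenberg limit, and it matches any other control-free protocol up to a factor $\tO(d^{5/2})$. Designing its experiments is computationally expensive. For a given efficiently preparable initial state, a variant runs in quantum polynomial time with a total evolution time that grows as $\tau^{1+\gamma}$, for any fixed $\gamma>0$.
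\end{abstract}
\maketitle

Analog simulators are built to follow many-body dynamics for longer than classical computers can. Their output is useful only if we know which dynamics they followed~\cite{hauke}. This becomes harder as the simulation gets longer, because an error $\delta$ in the Hamiltonian may grow into an error $\delta\tau$ in the state at time $\tau$. The task is especially difficult for a device that cannot be paused or pulsed while it runs. It is natural to ask how the cost of certifying such a device grows with $\tau$.

Wiebe, Granade, Ferrie and Cory proposed to let the device evolve once, swap its state into a trusted simulator, undo the evolution with a guessed Hamiltonian, and measure~\cite{wgfc}. They gave numerical evidence that these echo experiments, combined with Bayesian inference, learn commuting Ising models with exponentially decreasing error. Later rigorous algorithms reach the Heisenberg limit, meaning total evolution time proportional to $1/\delta$, for large classes of non-commuting models. They need interleaved operations~\cite{htfs,blmt,shintong} or added fields~\cite{dos,static}. The best control-free algorithms for such models take time proportional to $1/\delta^2$~\cite{hkt,zhougong,outofcontrol}. Dutkiewicz, O'Brien and Schuster proved that this is unavoidable, even with a trusted simulator, whenever some direction in parameter space leaves the spectrum unchanged to first order~\cite{dos}. With $\delta=\epsilon/\tau$, these control-free algorithms certify the dynamics at a cost proportional to $\tau^2$. Process tomography is no remedy, since its cost is exponential in the number of qubits~\cite{hkot}.

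We show that the echo experiment certifies the dynamics at a cost proportional to $\tau$, for every linear model. The reason is that the errors which are hard to detect are also the ones which do little harm. Shifts of the energies accumulate with time and can be measured at the Heisenberg limit. Rotations of the eigenbasis are measured slowly, but they do not accumulate. This distinction is known at the level of the Fisher information~\cite{pangbrun,dos,oconnor}, which describes infinitesimal errors. Our contribution is to turn it into an algorithm with a global guarantee, with no assumption on energy gaps and no dependence on the dimension of the Hilbert space. The main obstacle is that the experiments must last so long that the remaining error in the Hamiltonian, multiplied by the time, is large. We overcome it with a rule for choosing the time that keeps the echo linear in the unknown parameters.

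We consider finite-dimensional models
\begin{equation}
H(z)=H_0+V_z,\qquad V_z=\sum_{\mu=1}^d z_\mu G_\mu ,
\end{equation}
where $H_0$ and the $G_\mu$ are known Hermitian operators and the $G_\mu$ are traceless. They need not be local or commute. Let $\Lambda$ satisfy $\|H_0\|\le\Lambda$ and $\|V_z\|\le\Lambda|z|$, where $\|\cdot\|$ is the operator norm and $|\cdot|$ the Euclidean norm. The true parameter $x$ obeys $|x|\le1$, which can be arranged by rescaling. We write $U_z(t)=e^{-iH(z)t}$.

A \emph{control-free protocol} is a finite sequence of experiments. Each one prepares a fresh state, possibly entangled with ancillas, and applies $U_x(t)$ to it once. The state and the time may depend on earlier outcomes. The outputs may be stored, processed and measured arbitrarily, but they never return to the untrusted device. The cost $T$ is the largest possible sum of the evolution times. Throughout, $\tau\ge1/\Lambda$ is the time horizon, $0<\epsilon\le1/2$ is the accuracy and $\eta$ is the failure probability. The symbol $\tO$ hides powers of $\log(d\Lambda\tau/\epsilon\eta)$.

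Let $y$ be the current estimate and $u$ a possible value of the error $x-y$. Undoing the evolution with $H(y)$ gives the echo
\begin{equation}
W_u(t)=U_y(t)^\dagger U_{y+u}(t).
\end{equation}
Its first-order approximation is $1-iA_u(t)$, where
\begin{equation}
A_u(t)=\int_0^t U_y(s)^\dagger V_u\,U_y(s)\,ds .
\end{equation}
Each of our experiments prepares a state $\xi$, applies the echo, and tests whether the result is a second state $\zeta$. When the first-order approximation is accurate, the probability of success is close to $\frac12+g\cdot(x-y)$ for a known vector $g$ (Appendix~\ref{app:echo}). A round of repetitions therefore returns a number $h$ with $|g\cdot x-h|\le\sigma$, for a chosen tolerance $\sigma$.

In place of the particle filter of Ref.~\cite{wgfc}, we use a Gaussian description of our knowledge, with older data discounted. After $m$ rounds, $y$ is the minimizer of
\begin{equation}\label{eq:q}
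q_m(z)=|z|^2+\sum_{i=1}^m\lambda(1-\lambda)^{m-i}\frac{(g_i\cdot z-h_i)^2}{\sigma_i^2},
\end{equation}
with $\lambda=1/(d+1)$. If $2P_m$ is the Hessian of $q_m$, the error lies in the ellipsoid
\begin{equation}
\cE=\{u:\ u^{\mathrm T}P_mu\le2\}.
\end{equation}
This is a form of set-membership estimation~\cite{fogel}, reviewed in Appendix~\ref{app:gauss}.

It remains to choose the experiments. Define
\begin{equation}
a(t)=\max_{u\in\cE}\|A_u(t)\|.
\end{equation}
Measuring a signal of this size takes of order $a(t)^{-2}$ shots, so $a(t)^2/t$ is the rate at which time $t$ yields information. We use a grid of times $\tau,\tau/2,\dots,\tau/2^J$ and a small threshold $\theta$. A grid time $t$ is \emph{admissible} if $a(s)\le\theta$ at every grid time $s\le t$. Each round has three steps.
\begin{enumerate}
\item Find the admissible $t$ with the largest rate $\rho=a(t)^2/t$.
\item If $\rho\le\theta^2/4\tau$, stop and return any point $\hx$ of $y+\cE$ with $|\hx|\le1$.
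\item Otherwise take $u^*\in\cE$ attaining $a(t)$. Run the echo for time $t$ on an equal superposition of the two extreme eigenvectors of $A_{u^*}(t)$, and update~\eqref{eq:q}.
\end{enumerate}
For commuting models, $t$ is inversely proportional to the current uncertainty, as in the particle guess heuristic of Ref.~\cite{wgfc}. In general the best time may be much shorter than the longest admissible one.

The fastest experiment is also one that stays linear. The nonlinear part of the echo at time $t$ is built from the shorter times $s$ on the grid, and each contributes at most of order $(t/s)\,a(s)^2$. Because $t$ maximizes the rate, each contribution is at most $a(t)^2$. Their sum is small compared with the signal $a(t)$, however large $t\|V_u\|$ may be.

We now state the cost of the algorithm. The proof is in Appendix~\ref{app:cost}.

\begin{theorem}\label{thm:main}
With probability at least $1-\eta$, the algorithm returns $\hx$ such that
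\begin{equation}\label{eq:main}
\|U_x(t)-U_{\hx}(t)\|\le\epsilon\sqrt{t/\tau}\quad\text{for all }0\le t\le\tau .
\end{equation}
Its total evolution time is
\begin{equation}
T=\tO\big(d^2\tau/\epsilon^2+d^3\tau\big),
\end{equation}
and its number of experiments is at most $\Lambda$ times this bound. It uses no ancillas, and every measurement has two outcomes.
\end{theorem}

The guarantee holds for every input state at once. By contrast, learning a circuit with $d$ unknown gates on all inputs can require a number of queries exponential in $d$~\cite{zhao}. The next result, proved in Appendix~\ref{app:lower}, shows that our cost is optimal up to logarithms in all of $d$, $\tau$ and $\epsilon$ when $\epsilon\le d^{-1/2}$.

\begin{theorem}\label{thm:lower}
Consider control-free protocols that succeed with probability at least $2/3$ for every $|x|\le1$.

(a) For all $d$, $\tau$ and $\epsilon\le1/24$, there is a model in which approximating $U_x(\tau)$ within $\epsilon$ in operator norm, even up to a phase, requires $T=\Omega(d^2\tau/\epsilon^2)$.

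(b) For all $d$, $\Lambda$ and $\delta\le\Lambda/12$, there is a model in which approximating $H(x)$ within $\delta$ in operator norm requires $T=\Omega(d\Lambda/\delta^2)$.
\end{theorem}

Part (b) is a form of the known standard quantum limit~\cite{dos,zhougong,outofcontrol}. It shows that every control-free method which certifies the dynamics by first learning $H(x)$ within $\epsilon/\tau$ has worst-case cost $\Omega(d\Lambda\tau^2/\epsilon^2)$.

Theorem~\ref{thm:main} also says how much of the Hamiltonian itself can be learned at the Heisenberg limit. Let $\cD_z(X)=\sum_E\Pi_EX\Pi_E$, where the $\Pi_E$ project onto the eigenspaces of $H(z)$, and put
\begin{equation}
\kappa(z)=\min_{|u|=1}\|\cD_z(V_u)\|.
\end{equation}
Thus $\kappa(z)=0$ exactly when some direction leaves the spectrum unchanged to first order. Appendix~\ref{app:heis} proves the following.

\begin{corollary}
Let $0<\delta\le\Lambda/\sqrt d$. Run the algorithm with $\epsilon=1/(2\sqrt d)$ and $\tau=1/(\delta\sqrt d)$, so that $T=\tO(d^{5/2}/\delta)$. With probability at least $1-\eta$:

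(a) There is a unitary $Q$ with $\|Q-1\|\le d^{-1/2}$ and $\|Q^\dagger H(\hx)Q-H(x)\|\le\delta$. In particular, every energy level is correct to within $\delta$.

(b) $\|\cD_x(V_{\hx-x})\|\le\delta$, and hence $|\hx-x|\le\delta/\kappa(x)$.

(c) For every control-free protocol of cost $T'$, the output distributions under $x$ and $\hx$ differ by at most $\sqrt{2\delta T'}$ in total variation.

(d) If $\kappa(z)\ge\kappa_0>0$ for all $|z|\le\sqrt2$, the number of experiments is $\tO(d^3\Lambda^2/\kappa_0^2)$, which is polylogarithmic in $1/\delta$.
\end{corollary}

Part (a) says that control is needed only to learn a small change of frame. Part (b) is a converse to the no-go theorem of Ref.~\cite{dos}: for a fixed model, the absence of an isospectral direction is enough to reach the Heisenberg limit up to logarithms. Part (c) makes the algorithm competitive with every other one. Suppose a control-free protocol of cost $T'\ge\sqrt d/\Lambda$ estimates some function $f(x)$ within $\Delta$, with probability $2/3$ for every $|x|\le1$. Taking $\delta=1/(50T')$ gives total variation at most $1/5$, which forces $|f(\hx)-f(x)|\le2\Delta$. Our algorithm achieves this in time $\tO(d^{5/2}T')$ without knowing $f$.

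Part (d) applies to the Ising models of Ref.~\cite{wgfc}, for which $\cD_z(V_u)=V_u$. For a non-commuting example, let the unknowns be $n$ fields $G_\mu=Z_\mu$ in a spin model that conserves magnetization. Suppose each site carries at least $3/4$ of the weight of some one-magnon eigenstate, as in an XXZ chain with a strong field gradient. Choose the site with the largest $|u_\mu|$. The expectations of $V_u$ in its eigenstate and in the polarized state differ by at least $|u_\mu|$, so $\kappa\ge1/(2\sqrt n)$. For thermalizing systems $\kappa$ may be exponentially small, in agreement with the second no-go theorem of Ref.~\cite{dos}. Theorem~\ref{thm:main} and parts (a) and (c) hold regardless.

The algorithm above is not computationally efficient, because it maximizes an operator norm and prepares extreme eigenvectors. A simulation, however, usually starts from a specified state $\psi$. It then suffices to search a finite family of states derived from $\psi$, which the trusted simulator can do (Appendix~\ref{app:poly}).

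\begin{theorem}\label{thm:poly}
Let $H_0$ and each $G_\mu$ be given as sums of Pauli strings whose coefficients have absolute sum at most $\Lambda$. Let $\psi$ be prepared by a given circuit, possibly with a reference system, and let $L$ be the size of this input. Put $B=d\Lambda\tau/\epsilon$ and fix an integer $2\le R\le B$. There is a control-free protocol that with probability at least $1-\eta$ returns $\hx$ with
\begin{equation}
\|(U_x(t)-U_{\hx}(t))\psi\|\le\epsilon\quad\text{for all }0\le t\le\tau .
\end{equation}
It has $T=\tO(Rd^2\tau/\epsilon^2+R^2d^4\tau)$, and its trusted quantum and classical computation takes time $\mathrm{poly}(L,\log\frac1\eta)\,B^{O(\log B/\log R)}$.
\end{theorem}

For fixed $0<\gamma\le1$, the choice $R=\lceil B^{\gamma/2}\rceil$ gives polynomial running time with $T$ growing as $\tau^{1+\gamma}$. The choice $R=2$ gives quasi-polynomial running time with $T$ linear in $\tau$ up to logarithms.

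In conclusion, a single uninterrupted evolution followed by a trusted echo is enough to certify long-time dynamics at a cost linear in the horizon, although the couplings themselves remain subject to the standard quantum limit. We have assumed that the linear model is correct and that the trusted simulator, the swaps and the entangled state preparations are accurate. Coefficient learners such as that of Ref.~\cite{zhougong} need only product states and no model, and remain preferable for short horizons. Two questions are left open: whether the term $d^3\tau$ can be removed, and whether polynomial running time is compatible with $\gamma=0$.

\onecolumngrid
\appendix

\section{Linear Response of the Echo}\label{app:echo}

\subsection{Composition in time}

Fix $y$ and $u$, and drop the subscript $u$. Write $\alpha_s(X)=U_y(s)^\dagger XU_y(s)$ and define the remainder
\[
E(t)=W(t)-1+iA(t).
\]
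The definitions give
\begin{equation}\label{eq:cocycle}
W(s+t)=\alpha_s(W(t))\,W(s),\qquad A(s+t)=A(s)+\alpha_s(A(t)).
\end{equation}
Hence $\|W(t)-1\|$ and $\|A(t)\|$ are subadditive in $t$. Integrating $\dot W=-i\alpha_t(V)W$ once and twice gives
\begin{equation}\label{eq:short}
\|W(t)-1\|\le t\|V\|,\qquad \|A(t)\|\le t\|V\|,\qquad \|E(t)\|\le\tfrac12t^2\|V\|^2 .
\end{equation}

The integral-action bound of Burgarth, Facchi, Gramegna and Yuasa~\cite{burgarth} controls $W-1$ by $A$, but with a factor $1+t\|V\|$ that is large in our regime. We avoid that factor by subdividing time, as in the construction of Young's integral~\cite{young}. By~\eqref{eq:cocycle},
\[
E(2s)=E(s)+\alpha_s(E(s))+\alpha_s(W(s)-1)\,(W(s)-1),
\]
and so
\begin{equation}\label{eq:double}
\|E(2s)\|\le2\|E(s)\|+\|W(s)-1\|^2 .
\end{equation}

For Theorem~\ref{thm:poly} we need a version for a single vector, in which the unknown echo always stands to the left. Split $[0,Rs]$ into blocks $l=0,\dots,R-1$. Let $W_l,A_l,E_l$ be the images of $W(s),A(s),E(s)$ under $\alpha_{ls}$, and let $W_{>l}=W_{R-1}\cdots W_{l+1}$. Telescoping gives
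\[
W(Rs)-1=\sum_lW_{>l}(W_l-1),\qquad W_{>l}-1=\sum_{l'>l}W_{>l'}(W_{l'}-1).
\]
Substitute $W_l-1=E_l-iA_l$ in the first identity and then use the second:
\[
E(Rs)=\sum_lW_{>l}E_l-i\sum_{l<l'}W_{>l'}(W_{l'}-1)A_l .
\]
For any vector $\varphi$, with $\varphi_l=U_y(ls)\varphi$, it follows that
\begin{equation}\label{eq:blocks}
\|E(Rs)\varphi\|\le\sum_l\|E(s)\varphi_l\|+\sum_{l<l'}\big\|(W(s)-1)\,U_y((l'-l)s)\,A(s)\varphi_l\big\| .
\end{equation}

\subsection{A two-outcome measurement of a linear function}

\begin{lemma}\label{lem:bit}
Fix $t$, $u^*$ and a unit vector $\xi$ in which $A_{u^*}(t)$ has standard deviation $\Delta>0$. Define
\[
\chi=\frac{A_{u^*}-\braket{\xi|A_{u^*}|\xi}}{\Delta}\,\xi,\qquad \zeta=\frac{\xi-i\chi}{\sqrt2},\qquad g\cdot u=\mathrm{Re}\braket{\chi|A_u|\xi}.
\]
Then $g\cdot u^*=\Delta$ and $|g|\le\Lambda t$. For every $u$, the probability $p_u=|\braket{\zeta|W_u|\xi}|^2$ satisfies
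\begin{equation}\label{eq:bias}
\left|p_u-\tfrac12-g\cdot u\right|\le\sqrt2\,\|E_u\xi\|+\|(W_u-1)\xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\xi$ and $\chi$ are orthonormal. The first two claims follow from the definition of $\chi$ and from~\eqref{eq:short}. Put $\beta=\braket{\zeta|(W_u-1)|\xi}$. Then
\[
p_u=|2^{-1/2}+\beta|^2=\tfrac12+\sqrt2\,\mathrm{Re}\,\beta+|\beta|^2 .
\]
Also $\sqrt2\braket{\zeta|(-iA_u)|\xi}=-i\braket{\xi|A_u|\xi}+\braket{\chi|A_u|\xi}$, whose real part is $g\cdot u$. Since $W_u-1=-iA_u+E_u$, this proves~\eqref{eq:bias}.
\end{proof}

A round repeats this experiment $M=\lceil2\sigma^{-2}\ln(2/\eta')\rceil$ times and records $h=g\cdot y+\hat p-\frac12$, where $\hat p$ is the observed frequency. Suppose the systematic error is at most $\sigma/2$. Hoeffding's inequality then gives $|g\cdot x-h|\le\sigma$ with probability at least $1-\eta'$. We call such a datum \emph{valid}.

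\section{Gaussian Inference of Hamiltonians}\label{app:gauss}

Let $y_m$ and $\cE_m$ be the estimate and the ellipsoid after $m$ rounds. The following is the usual volume argument for ellipsoidal estimators~\cite{fogel}, with the prior kept at a fixed weight.

\begin{lemma}\label{lem:gauss}
Every $u\in\cE_m$ has $|u|\le\sqrt2$. If all data are valid, then $|y_m|\le\sqrt2$ and $x-y_m\in\cE_m$. If every round $i\le m$ satisfies
\begin{equation}\label{eq:progress}
\max_{u\in\cE_{i-1}}g_i\cdot u\ge4\sqrt d\,\sigma_i\qquad\text{and}\qquad|g_i|\le K\sigma_i,
\end{equation}
then $m\le d\ln(1+K^2)$.
\end{lemma}

\begin{proof}
The first claim holds because $P_m\succeq1$. The weights in~\eqref{eq:q} sum to at most one, so valid data give $q_m(x)\le2$. The second claim follows from $|y_m|^2\le q_m(y_m)$ and
\[
q_m(x)=q_m(y_m)+(x-y_m)^{\mathrm T}P_m(x-y_m).
\]

For the third claim, note that $P_i\succeq(1-\lambda)P_{i-1}+\lambda g_ig_i^{\mathrm T}/\sigma_i^2$. The first condition in~\eqref{eq:progress} says that $g_i^{\mathrm T}P_{i-1}^{-1}g_i\ge8d\sigma_i^2$. Since $\lambda/(1-\lambda)=1/d$ and $(1-\lambda)^d\ge1/e$,
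\[
\frac{\det P_i}{\det P_{i-1}}\ge(1-\lambda)^d\left(1+\frac{g_i^{\mathrm T}P_{i-1}^{-1}g_i}{d\,\sigma_i^2}\right)\ge\frac9e>e .
\]
The second condition gives $P_m\preceq1+K^2$. Thus $e^m\le\det P_m\le(1+K^2)^d$.
\end{proof}

\section{Cost of Learning in Operator Norm}\label{app:cost}

We prove Theorem~\ref{thm:main}. Let $J$ be the least positive integer such that
\begin{equation}\label{eq:theta}
2^J\ge\frac{5\Lambda\tau}{\theta},\qquad\text{where}\qquad\theta=\min\left\{\frac\epsilon8,\ \frac1{160J\sqrt d}\right\}.
\end{equation}
Then $J=O(\log(d\Lambda\tau/\epsilon))$. Put $t_{\min}=2^{-J}\tau$. Step 3 uses Lemma~\ref{lem:bit} with tolerance $\sigma=a(t)/(8\sqrt d)$. The algorithm aborts if $|y|>\sqrt2$ or if the point required in step 2 does not exist. By Lemma~\ref{lem:gauss}, neither happens while the data are valid.

\subsection{Size of the nonlinear remainder}

Within a round, let $v$, $w(t)$ and $r(t)$ be the maxima over $u\in\cE$ of $\|V_u\|$, $\|W_u(t)-1\|$ and $\|E_u(t)\|$. Since $v\le\sqrt2\Lambda$, the time $t_{\min}$ is admissible. We have $\|H(y)\|\le\frac52\Lambda$, and therefore
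\[
\|A_u(s)-sV_u\|\le s^2\|H(y)\|\,\|V_u\|\le\tfrac52s^2\Lambda\|V_u\| .
\]
It follows that
\begin{equation}\label{eq:base}
\tfrac12sv\le a(s)\le sv\qquad\text{for }s\le1/(5\Lambda).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $t$ be a grid time and $\rho>0$. Suppose that $\rho t\le\theta^2$ and that $a(s)^2\le\rho s$ at all grid times $s\le t$. Then, at those times,
\[
r(s)\le4J\rho s,\qquad w(s)\le2\sqrt{\rho s}.
\]
\end{lemma}

\begin{proof}
We show by induction that $r(s)\le2(j+1)\rho s$ for $s=2^jt_{\min}\le t$. For $j=0$, Eqs.~\eqref{eq:short} and~\eqref{eq:base} give $r(s)\le2a(s)^2\le2\rho s$. If the bound holds at $s$, then
\[
r(s)\le4J\rho s\le4J\theta\sqrt{\rho s}\le\sqrt{\rho s},
\]
so $w(s)\le a(s)+r(s)\le2\sqrt{\rho s}$. Now~\eqref{eq:double} gives $r(2s)\le2r(s)+4\rho s\le2(j+2)\rho\cdot2s$.
\end{proof}

\subsection{Validity and cost of a round}

Consider a round that does not stop, and write $a=a(t)$. The choice of $t$ ensures the hypotheses of Lemma~\ref{lem:linear}, with $\rho t=a^2$. If the earlier data are valid, then $x-y\in\cE$. The systematic error~\eqref{eq:bias} is then at most
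\[
4\sqrt2Ja^2+4a^2\le10J\theta a\le\frac a{16\sqrt d}=\frac\sigma2 .
\]
The new datum is therefore valid with probability at least $1-\eta'$.

The operator $A_{u^*}(t)$ is traceless and has norm $a$, so its extreme eigenvalues differ by at least $a$. Hence $g\cdot u^*=\Delta\ge a/2=4\sqrt d\,\sigma$. Because the round does not stop, $a>\frac\theta2\sqrt{t/\tau}$, and so
\[
\frac{|g|}\sigma\le\frac{8\sqrt d\,\Lambda t}{a}\le K:=\frac{16\sqrt d\,\Lambda\tau}\theta .
\]
By Lemma~\ref{lem:gauss} there are at most $m_{\max}=d\ln(1+K^2)$ such rounds. With $\eta'=\eta/m_{\max}$, all data are valid with probability at least $1-\eta$.

One round takes evolution time $Mt=\tO(dt/a^2)=\tO(d/\rho)=\tO(d\tau/\theta^2)$. Summing over rounds gives $T=\tO(d^2\tau/\theta^2)$, which is the stated bound.

To count experiments, let $s^*$ be the largest admissible time not exceeding $1/(5\Lambda)$. If $t\le s^*$, then~\eqref{eq:base} gives $tv^2\ge\rho\ge s^*v^2/4$. Thus $t\ge s^*/4$ in all cases. There are two possibilities.
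\begin{itemize}
\item If $s^*>1/(10\Lambda)$, then $a^2=\rho t\ge\theta^2/(160\Lambda\tau)$.
\item Otherwise $2s^*$ is an inadmissible grid time. Subadditivity gives $a(s^*)>\theta/2$, so $a^2\ge\rho s^*/4\ge\theta^2/16$.
\end{itemize}
A round therefore has $\tO(d\Lambda\tau/\theta^2)$ experiments, and the total is $\tO(d^2\Lambda\tau/\theta^2)$.

\subsection{Accuracy of the output}

Suppose the algorithm stops, and let $t^*$ be the largest admissible time. If $t^*<\tau$, subadditivity gives $a(t^*)>\theta/2$. The rate at $t^*$ then exceeds $\theta^2/4\tau$, which is a contradiction. So every grid time is admissible and satisfies $a(s)^2\le\theta^2s/4\tau$. Lemma~\ref{lem:linear} yields
\begin{equation}\label{eq:final}
w(s)\le\theta\sqrt{s/\tau}
\end{equation}
on the grid. The same bound holds for $s<t_{\min}$, because $w(s)\le sv\le2a(t_{\min})\,s/t_{\min}$.

Expand an arbitrary $t\le\tau$ in binary as a sum of distinct times $2^{-j}\tau$. Subadditivity and continuity give
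\[
w(t)\le\frac{\theta\sqrt{t/\tau}}{1-2^{-1/2}}\le4\theta\sqrt{t/\tau}.
\]
Both $x$ and $\hx$ lie in $y+\cE$, so $\|U_x(t)-U_{\hx}(t)\|\le2w(t)\le\epsilon\sqrt{t/\tau}$. \qed

\section{Limits on Control-Free Learning}\label{app:lower}

We begin with a standard fidelity argument.

\begin{lemma}\label{lem:tv}
Suppose $|\braket{\varphi|U_z(t)^\dagger U_{z'}(t)|\varphi}|\ge1-ct$ for all $t\ge0$ and all unit vectors $\varphi$, with any ancillas. Then the output distributions of a control-free protocol of cost $T$ under $z$ and $z'$ have total variation distance at most $\sqrt{2cT}$.
\end{lemma}

\begin{proof}
We may assume that $cT<1$ and that all inputs are pure. For unnormalized states let $F(\varrho,\varrho')=\|\sqrt\varrho\sqrt{\varrho'}\|_1$. This quantity is multiplicative under tensor products, and its sum over the outcomes of an instrument is at least its initial value.

Consider a classical history with stored states $\varrho,\varrho'$ and remaining time budget $T'$. We claim that its continuations contribute at least $(1-cT')F(\varrho,\varrho')$ to the fidelity of the final distributions. This follows by backward induction. An instrument preserves the bound. An experiment of length $t$ multiplies $F$ by at least $1-ct$, and $(1-ct)(1-c(T'-t))\ge1-cT'$.

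The final fidelity is thus at least $1-cT$. The total variation distance is at most $\sqrt{1-(1-cT)^2}\le\sqrt{2cT}$.
\end{proof}

To prove Theorem~\ref{thm:lower}, take $d$ qubits with
\[
H_0=\omega\cos\phi\sum_\mu Z_\mu,\qquad G_\mu=\sqrt d\,\omega\sin\phi\;X_\mu .
\]
This model allows $\Lambda=d\omega$. Restrict attention to $x=s/\sqrt d$ with $s\in\{\pm1\}^d$. Let $U_\pm$ be the two possible evolutions of one qubit. The Hermitian part of $U_+(t)^\dagger U_-(t)$ is the scalar
\[
1-2\sin^2\!\phi\,\sin^2\!\omega t\ \ge\ 1-ct,\qquad c=2\omega\sin^2\!\phi .
\]
Lemma~\ref{lem:tv} therefore applies, with this $c$, to sign vectors that differ in one place.

We now use Assouad's method~\cite{yu}. Suppose a protocol finds $s$ within Hamming distance $d/12$ with probability at least $2/3$. Its expected Hamming error is at most $\frac23\cdot\frac d{12}+\frac d3=\frac{7d}{18}$. On the other hand, for uniformly random $s$, each sign is wrong with probability at least $\frac12(1-\sqrt{2cT})$. Hence $\sqrt{2cT}\ge2/9$, that is,
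\begin{equation}\label{eq:assouad}
T\ge\frac2{81c}.
\end{equation}

For part (a), set $\omega=\pi/(2\tau)$ and $\phi=6\pi\epsilon/d$. The eigenvalues of $U_+(\tau)^\dagger U_-(\tau)$ are $e^{\pm2i\phi}$. If two sign vectors differ in $k$ places, their relative evolution has eigenvalues $e^{\pm2ik\phi}$ in its spectrum, and $2k\phi\le\pi/2$. The two evolutions are therefore at distance at least $\sin2k\phi\ge4k\phi/\pi$, for any choice of phase. If both are within $\epsilon$ of the protocol's output, then $k\le d/12$. So any sign vector consistent with a successful output is within Hamming distance $d/12$ of $s$. Equation~\eqref{eq:assouad} with $c\le36\pi^3\epsilon^2/(d^2\tau)$ proves (a).

For part (b), set $\omega=\Lambda/d$ and $\sin\phi=12\delta/\Lambda$. Sign vectors that differ in $k$ places give Hamiltonians at distance $24k\delta/d$. Accuracy $\delta$ again forces $k\le d/12$, and now $c=288\delta^2/(d\Lambda)$. \qed

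\section{Conditions for Heisenberg-Limited Learning}\label{app:heis}

We prove the Corollary, assuming that all data are valid. Note that $\delta=2\epsilon/\tau$. In this appendix $W(t)=U_{\hx}(t)^\dagger U_x(t)$.

\subsection{Energies and the change of frame}

Let $X=\tau^{-1}\int_0^\tau W(t)\,dt$. By~\eqref{eq:main}, $\|X-1\|\le\epsilon$. Integrating $\dot W=i(H(\hx)W-WH(x))$ gives
\[
H(\hx)X-XH(x)=Y,\qquad Y=\frac{W(\tau)-1}{i\tau},\qquad\|Y\|\le\frac\epsilon\tau .
\]
Write the polar decomposition $X=QS$. Then $\|S-1\|\le\epsilon$ and $\|Q-1\|\le2\epsilon$. Multiply the displayed identity by $Q^\dagger$ on the left and add its adjoint. With $D=Q^\dagger H(\hx)Q-H(x)$, the result is
\[
DS+SD=Q^\dagger Y+Y^\dagger Q .
\]
Take the expectation in an eigenvector of $D$ whose eigenvalue has the largest modulus. This gives $2(1-\epsilon)\|D\|\le2\epsilon/\tau$, so $\|D\|\le\delta$. Weyl's inequality completes part (a).

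\subsection{Couplings}

Apply Appendix~\ref{app:echo} with base point $x$ and displacement $\hx-x$. The echo is now $W^\dagger$; call its linear part $A'$ and its remainder $E'$. By~\eqref{eq:final}, $\|W(s)-1\|\le2\theta\sqrt{s/\tau}$ on the grid. Since $\|V_{\hx-x}\|\le2v$, Eqs.~\eqref{eq:short} and~\eqref{eq:base} give
\[
\|E'(t_{\min})\|\le8a(t_{\min})^2\le2\theta^2t_{\min}/\tau .
\]
Iterating~\eqref{eq:double} yields $\|E'(\tau)\|\le2(J+1)\theta^2\le\theta$, and hence $\|A'(\tau)\|\le3\theta$. The map $\cD_x$ is a contraction, and $\cD_x(A'(\tau))=\tau\,\cD_x(V_{\hx-x})$. Therefore $\|\cD_x(V_{\hx-x})\|\le3\theta/\tau\le\delta$, which is part (b).

\subsection{Comparison with other protocols}

For $t\le\tau$ we have $\|W(t)-1\|^2\le\epsilon^2t/\tau$. For $t>\tau$, subadditivity gives $\|W(t)-1\|\le\min\{2,\,2\epsilon t/\tau\}$. In both cases $\|W(t)-1\|^2\le4\epsilon t/\tau=2\delta t$. Thus
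\[
\mathrm{Re}\braket{\varphi|W(t)|\varphi}=1-\tfrac12\|(W(t)-1)\varphi\|^2\ge1-\delta t ,
\]
and Lemma~\ref{lem:tv} proves part (c).

\subsection{Number of experiments}

In a round that does not stop, let $\ell=\max_{u\in\cE}|u|$. Since $\cD_y(A_u(s))=s\,\cD_y(V_u)$, we have $\kappa_0\ell s\le a(s)\le\Lambda\ell s$ for all $s$. Let $t^*$ be the largest admissible time, so that $\ell\le\theta/(\kappa_0t^*)$. Also $\rho t^*\ge\theta^2/4$: either $t^*=\tau$ and the round does not stop, or $a(t^*)>\theta/2$. At the chosen time $t$,
\[
a(t)=\frac{\rho t}{a(t)}\ge\frac\rho{\Lambda\ell}\ge\frac{\kappa_0\theta}{4\Lambda}.
\]
Each of the $\tO(d)$ rounds therefore has $\tO(d\Lambda^2/(\kappa_0\theta)^2)$ experiments. As $\theta^{-2}=\tO(d)$, part (d) follows. \qed

\section{Solution in Polynomial Time}\label{app:poly}

We prove Theorem~\ref{thm:poly}. The inference step is unchanged, but the search over all states is replaced by a search over finite families. Let $k$ be the least positive integer such that
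\[
R^k\ge2\left(\frac{\Lambda\tau}\theta\right)^2,\qquad\text{where now}\qquad\theta=\min\left\{\frac\epsilon{5\sqrt R},\ \frac1{600kRd}\right\}.
\]
Then $k=O(\log B/\log R)$. For $0\le j\le k$ put
\[
t_j=\tau R^{j-k},\qquad\theta_j=\theta\sqrt{t_j/\tau}.
\]
These choices give $\sqrt2\Lambda t_0\le\theta_0$ and $\theta_0\ge B^{-O(1)}$.

\subsection{The family of probe states}

In a given round, choose $b_1,\dots,b_d$ so that $\cE=\{\sum_\mu c_\mu b_\mu:|c|\le1\}$. Let $\Phi$ be a state in which the system is maximally entangled with the reference, enlarging the reference if necessary. Set $\cF_k=\{\psi,\Phi\}$.

Given $\cF_j$, put $s=t_{j-1}$. For each $\varphi\in\cF_j$, the family $\cF_{j-1}$ contains the translates $\varphi_l=U_y(ls)\varphi$ for $0\le l<R$. It also contains the normalizations of
\begin{equation}\label{eq:children}
U_y((l'-l)s)\,\big(A_{b_\mu}(s)+i\theta_{j-1}\big)\varphi_l,\qquad0\le l<l'<R,\quad1\le\mu\le d .
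\end{equation}
Since $A_{b_\mu}(s)$ is Hermitian, the vector~\eqref{eq:children} has squared norm $\|A_{b_\mu}(s)\varphi_l\|^2+\theta_{j-1}^2$. The added constant thus keeps the normalization away from zero.

Each family has at most $2(dR^2)^k$ members. Each $\cF_j$ contains $\Phi$, and it contains $U_y(t)\psi$ for every multiple $t$ of $t_j$ in $[0,\tau)$. Let $a_j$ and $r_j$ be the maxima of $\|A_u(t_j)\varphi\|$ and $\|E_u(t_j)\varphi\|$ over $u\in\cE$ and $\varphi\in\cF_j$. By~\eqref{eq:short}, $a_0\le\theta_0$ and $r_0\le\theta_0^2/2$.

\begin{lemma}\label{lem:tree}
Let $j\ge1$, and suppose that $a_i\le\theta_i$ for all $i<j$. Then
\[
a_j\le\sqrt R\,\theta_j,\qquad r_j\le3kR\sqrt d\,\theta_j^2\le\theta_j .
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:cocycle} and closure under translation give $a_j\le Ra_{j-1}\le\sqrt R\,\theta_j$.

For the remainder we use induction, so we may assume $r_{j-1}\le\theta_{j-1}$. Then $\|(W_u(s)-1)\varphi'\|\le2\theta_{j-1}$ for $s=t_{j-1}$ and every $\varphi'\in\cF_{j-1}$. Write $u=\sum_\mu c_\mu b_\mu$. The vector $U_y((l'-l)s)A_u(s)\varphi_l$ is the sum over $\mu$ of $c_\mu$ times the difference between~\eqref{eq:children} and $i\theta_{j-1}\varphi_{l'}$. It is therefore a linear combination of members of $\cF_{j-1}$ whose coefficients have absolute sum at most
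\[
\sum_\mu|c_\mu|\,(\sqrt2+1)\theta_{j-1}\le\tfrac52\sqrt d\,\theta_{j-1}.
\]
There are fewer than $R^2/2$ pairs $l<l'$, so~\eqref{eq:blocks} gives
\[
r_j\le Rr_{j-1}+\tfrac52R^2\sqrt d\,\theta_{j-1}^2 .
\]
Divide by $\theta_j^2=R\theta_{j-1}^2$ and iterate. This yields $r_j/\theta_j^2\le\frac12+\frac52jR\sqrt d\le3kR\sqrt d$. The last inequality of the lemma follows from the choice of $\theta$.
\end{proof}

\subsection{The experiments}

For every $j\ge1$ and $\varphi\in\cF_j$, the trusted simulator estimates the matrix
\[
\Gamma_{\mu\nu}=\mathrm{Re}\braket{\varphi|A_{b_\mu}(t_j)A_{b_\nu}(t_j)|\varphi}
\]
within $\theta_j^2/4$ in operator norm. Note that $c^{\mathrm T}\Gamma c=\|A_u(t_j)\varphi\|^2$ for $u=\sum_\mu c_\mu b_\mu$. We flag $(j,\varphi)$ if the largest eigenvalue of the estimate exceeds $3\theta_j^2/4$. At a level with no flag, $a_j\le\theta_j$.

If there is a flag, take one with the least $j$, so that Lemma~\ref{lem:tree} applies. The top eigenvector of the estimate gives $u^*\in\cE$ with $\|A_{u^*}(t_j)\varphi\|^2\ge\theta_j^2/2$. Using one more ancilla qubit, set
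\[
\xi=\frac{\ket0\ket\Phi+\ket1\ket\varphi}{\sqrt2}.
\]
The unknown evolution acts only on the system and is not conditioned on this qubit. Since $A_{u^*}$ is traceless, its expectation in $\Phi$ vanishes. Its variance in $\xi$ therefore satisfies
\[
\Delta^2\ge\tfrac12\|A_{u^*}\varphi\|^2-\tfrac14\braket{\varphi|A_{u^*}|\varphi}^2\ge\tfrac14\|A_{u^*}\varphi\|^2\ge\theta_j^2/8 .
\]

Run the experiment of Lemma~\ref{lem:bit} at time $t_j$ with tolerance $\sigma=\theta_j/(16\sqrt d)$. Both $\Phi$ and $\varphi$ belong to $\cF_j$. If the earlier data are valid, the error~\eqref{eq:bias} is therefore at most
\[
\sqrt2\,r_j+(a_j+r_j)^2\le9kR\sqrt d\,\theta_j^2\le\sigma/4 .
\]
We implement the circuits so that the outcome probability is correct within $\sigma/10$, and we compute $g$ within $\sigma/10$ in Euclidean norm. Since $|x-y|\le\sqrt2$, these approximations add less than $\sigma/4$. The total systematic error is at most $\sigma/2$, as required.

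The computed vector obeys $g\cdot u^*\ge\theta_j/3-\sqrt2\sigma/10\ge4\sqrt d\,\sigma$ and $|g|/\sigma\le1+16\sqrt d\,\Lambda\tau/\theta$. Lemma~\ref{lem:gauss} then bounds the number of rounds by $\tO(d)$. We abort if this bound is exceeded or if $|y|>\sqrt2$. Each round takes evolution time $\tO(t_j/\sigma^2)=\tO(d\tau/\theta^2)$, so
\[
T=\tO(d^2\tau/\theta^2)=\tO(Rd^2\tau/\epsilon^2+R^2d^4\tau).
\]
A union bound over the rounds and the trusted estimates makes the failure probability at most $\eta$.

If nothing is flagged, return $\hx=y$. Lemma~\ref{lem:tree} then gives $\|(W_{x-y}(t_j)-1)\varphi\|\le2\theta_j$ for all $j$ and all $\varphi\in\cF_j$. This settles $t=\tau$. For $t<\tau$, divide $[0,t]$ into blocks of non-increasing length, with at most $R-1$ blocks of each length $t_j$, $j<k$, and a final piece shorter than $t_0$. A block of length $t_j$ starts at a multiple of $t_j$, where the translate of $\psi$ lies in $\cF_j$. Telescoping with~\eqref{eq:cocycle} gives
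\[
\|(U_x(t)-U_y(t))\psi\|\le2(R-1)\sum_{j<k}\theta_j+\theta_0\le(2\sqrt R+3)\,\theta\le\epsilon .
\]

\subsection{Cost of the trusted computation}

We use three standard facts~\cite{gilyen,yoder}.
\begin{enumerate}
\item Evolution for time $t$ under a Pauli sum whose coefficients have absolute sum $\alpha$ can be implemented within error $\nu$ in time polynomial in the description size, $\alpha t$ and $\log(1/\nu)$.
\item Linear combinations and products of block-encoded operators can be block-encoded, and their normalizations respectively add and multiply.
\item Suppose a circuit produces a state on a flagged branch with amplitude at least $\beta$. Fixed-point amplitude amplification prepares that state within error $\nu$, using the circuit and its inverse $O(\beta^{-1}\log(1/\nu))$ times.
\end{enumerate}

Approximate the integral defining $A_u(s)$ by a Riemann sum with $\mathrm{poly}(B/\nu)$ terms. For $|u|\le\sqrt2$ and $s\le\tau$, facts 1 and 2 then block-encode $A_u(s)$ within error $\nu$, with normalization $B^{O(1)}$, in time $\mathrm{poly}(L,B,1/\nu)$.

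Before normalization, each probe state is a product of $O(k)$ block-encoded operators applied to $\psi$ or $\Phi$. By~\eqref{eq:children}, its norm is at least $\theta_0^k=B^{-O(k)}$. Hadamard tests therefore estimate its norm, the entries of $\Gamma$ and $g$, and the mean and variance that define $\chi$, to any precision $B^{-O(k)}$. This takes time $\mathrm{poly}(L,\log\frac1\eta)\,B^{O(k)}$, with $\nu=B^{-O(k)}$.

Because $\Delta\ge\theta_0/3$, the states $\xi$ and $\zeta$ are linear combinations of a bounded number of such vectors, with coefficients at most $B^{O(k)}$. Facts 2 and 3 give circuits of size $\mathrm{poly}(L)\,B^{O(k)}$ that prepare them within $\sigma/100$. To test for $\zeta$, we invert its circuit and check that all qubits are zero.

There are $B^{O(k)}$ probe states and $B^{O(1)}\,\mathrm{polylog}(1/\eta)$ experiments. The remaining work is linear algebra on $d\times d$ matrices with condition number $B^{O(1)}$. This gives the stated running time. \qed

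\end{document}
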